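# The Saturation Momentum of a Large Nucleus at Running Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract**

The running coupling Balitsky–Kovchegov equation is solved near the saturation boundary for a large nucleus, from the McLerran–Venugopalan initial condition to arbitrarily large rapidity $Y$. At large $Y$ the nucleus becomes a proton advanced in rapidity by a constant $\Delta_A$, with corrections that fall as $\exp(-{\rm const}\cdot Y^{1/6})$. We compute five terms of the large-$A$ expansion of $\Delta_A$, the first of which is Mueller's result, and obtain a closed formula for the whole transition from fixed to running coupling behavior. We also find that an initial amplitude falling as $(r^2)^{p_0}$ loses its $A$-dependence if $p_0$ exceeds a threshold near $0.30$, and keeps part of it below the threshold.

## 1 Introduction

In the McLerran–Venugopalan (MV) model [1] the saturation momentum of a nucleus obeys $Q_s^2\sim A^{1/3}$. Fixed coupling evolution preserves this enhancement, but running coupling evolution does not. Let $\rho_s=\ln Q_s^2/\Lambda^2$, and let $\rho_0$ be its initial value for the nucleus. Mueller [2] found that at large rapidity

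$$\ln\frac{Q_s^2(A)}{Q_s^2(P)}\simeq\frac{\rho_0^2}{2\rho_s},\tag{1}$$

where $P$ denotes the proton. His argument uses a formula that interpolates between the leading fixed coupling and running coupling behaviors.

The target-independent part of $\rho_s$ is known far more precisely. The $Y^{1/6}$ term was found in [3,4], next-to-leading effects were studied in [5], and Beuf [6] obtained all terms through $Y^{-1/3}$. The target first enters at the next order, $Y^{-1/2}$, through a translation in $Y$ which these calculations leave free or fix by a prescription. Later work on the $A$-dependence [7,8], as well as the recent review [9], uses the same leading approximation as (1), and [8] checks the $Y^{-1/2}$ law numerically. We know of no calculation of the corrections to the coefficient $\rho_0^2/2$.

Here we calculate that translation. We first find that it carries all of the $A$-dependence, up to exponentially small terms. This is Eq. (21). We then show that a large nucleus evolves like a proton that has already reached the scale

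$$Q_*^2\propto[\alpha_s(Q_0^2)]^{1/\gamma}\,Q_0^2,\qquad \gamma=0.6275,$$

where $Q_0$ is the initial saturation momentum. Eq. (30) gives $Q_*$ with its normalization and first correction, and (32) gives the four terms that follow Mueller's. The only input is one $A$-independent number from the fixed coupling problem. Eq. (34) replaces the interpolating formula of [2], and (37) is the condition on the initial amplitude for the $A$-dependence to disappear.

The absorptive boundary and the Airy equation that we use come from [3,4]. The new step is to keep all the Airy modes, with their first corrections, and match them to the fixed coupling front. The closest mathematical work is that of Maillard and Zeitouni [10] on branching Brownian motion with a slowly decreasing variance. They also expand in Airy modes and find a logarithm with the same origin as the one in (30), but they leave the constant term undetermined.

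As in [3–6], our calculation is a matched asymptotic expansion. Remainders are estimated by power counting, up to logarithms of $\rho_0$, and are not bounded rigorously. As checks, our equations reproduce the known $Y^{-1/2}$ term at fixed coupling, the known constant term at running coupling, and the exact translation mode.

For real nuclei the expansion parameter is about $0.3$ and the fixed coupling stage is too short to be well separated. We therefore do not claim numerical accuracy at RHIC or the LHC. Numerical solutions with large $\rho_0$ would test (30) and (34) directly.

## 2 The semiclassical initial condition

Let $N(\rho,Y)$ be the scattering amplitude of a dipole of size $r$ on a transversely uniform target, with $\rho=\ln(1/r^2\Lambda^2)$. We write the Balitsky–Kovchegov equation [11] as in [6],

$$\partial_YN=\frac{1}{b\rho}\Big\{\chi(-\partial_\rho)N-\text{nonlinear}\Big\}+\frac{1}{(b\rho)^2}\Big\{\chi_1(-\partial_\rho)N-\text{nonlinear}\Big\}+\dots\tag{2}$$

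Here $b=(11N_c-2N_f)/12N_c$ and $\chi(p)=2\Psi(1)-\Psi(p)-\Psi(1-p)$, with $\Psi$ the digamma function. The function $\chi_1$ contains the next-to-leading kernel and the choice of scale in the coupling. It vanishes for the leading kernel with the parent dipole prescription.

The critical exponent $\gamma$, called $1-\lambda_0$ in [2], solves $\gamma\chi'(\gamma)=\chi(\gamma)$. When no argument is shown, $\chi$, its derivatives and $\chi_1$ are evaluated at $\gamma$. We define

$$v=\frac{\chi}{\gamma}\simeq4.88,\qquad D=\frac{\chi''}{2}\simeq24.3,\qquad\sigma=\frac D\chi\simeq7.92,\qquad K=\frac{\chi'''}{3\chi''}.\tag{3}$$

The saturation boundary is defined by $N(\rho_s,Y)=\kappa$ for a fixed $\kappa$ between $0$ and $1$. In the MV model $1-N=\exp(-{\rm const}\cdot A^{1/3}\rho e^{-\rho})$, so $\rho_0=\frac13\ln A+\ln\ln A+O(1)$. With $z=\rho-\rho_0$,

$$N(\rho,0)=1-(1-\kappa)^{\,e^{-z}(1+z/\rho_0)}.\tag{4}$$

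Apart from terms of order $1/\rho_0$, changing $A$ only translates this profile.

## 3 The fixed coupling regime

We need two standard results for a fixed coupling $\bar\alpha$ [3,4,12,13]. Put $t=\bar\alpha Y$ and $z=\rho-\rho_s$. First, any initial profile steeper than $e^{-\gamma z}$ tends to a traveling wave $U(z)$, with

$$U(z)\simeq a\,(z+\beta)\,e^{-\gamma z}\qquad(z\gg1).\tag{5}$$

The constants $a$ and $\beta$ depend only on the equation and on $\kappa$. For $z\sim\sqrt t$, (5) is multiplied by $e^{-z^2/4Dt}$. Second,

$$\rho_s=\rho_0+vt-\frac{3}{2\gamma}\ln t+k-\frac{3}{\gamma^2}\sqrt{\frac{\pi}{Dt}}+\dots\tag{6}$$

The number $k$ is fixed by the profile (4) at $\rho_0=\infty$, so it does not depend on $A$. We take it as given. The $t^{-1/2}$ term will be used only as a check.

## 4 The running coupling regime

Define $t$ and $\mu$ by

$$dt=\frac{dY}{b\rho_s},\qquad\rho_s=\rho_0+vt+\mu(t),\qquad\mu(0)=0,\tag{7}$$

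and write $N=e^{-\gamma z}\psi(z,t)$. For $z\gg1$ the nonlinear terms are exponentially small and (2) becomes

$$\big[\partial_t-(v+\dot\mu)(\partial_z-\gamma)\big]\psi=\frac{\rho_s}{\rho_s+z}\Big[\chi(\gamma-\partial_z)+\frac{\chi_1(\gamma-\partial_z)}{b(\rho_s+z)}\Big]\psi .$$

The natural width is $\ell=(\sigma\rho_s)^{1/3}$. Count $z\sim\ell$ and $\partial_t\sim\dot\mu\sim\ell^{-2}$. Since $\chi=\gamma v$ and $\chi'=v$, the terms of order $1$ and $\ell^{-1}$ cancel, leaving

$$\partial_t\psi=\Big[D\partial_z^2-\frac{\chi z}{\rho_s}-\gamma\dot\mu\Big]\psi+\Big[\dot\mu\,\partial_z-DK\partial_z^3+\frac{vz}{\rho_s}\partial_z+\frac{\chi_1}{b\rho_s}\Big]\psi+O(\ell^{-4})\psi.\tag{8}$$

For $z$ of order one, the full nonlinear equation differs from the equation for $U$ by terms of order $\dot\mu$ and $1/\rho_s$. There $N=U(z)+O(\ell^{-2})$. Matching to (5) gives

$$\psi=0,\qquad\partial_z\psi=a\qquad\text{at }z=-\beta,\tag{9}$$

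with corrections of order $\ell^{-2}$. The first condition is the absorptive boundary. The second determines $\mu$.

Choose a large reference value $\rho_1$, reached at $t=t_1$, and set

$$\epsilon=(\sigma\rho_1)^{-1/3},\qquad\eta=\epsilon(z+\beta),\qquad\tau=\epsilon^2D(t-t_1),\qquad\psi=\frac a\epsilon\,e^{-\gamma\mu}\phi .\tag{10}$$

Then $\rho_s=\rho_1[1+\epsilon\tau/\gamma+O(\epsilon^3)]$. Write $\partial=\partial_\eta$, $L=\partial^2-\eta$ and $\mu'=d\mu/d\tau$. Through order $\epsilon$,

$$\partial_\tau\phi=L\phi+\epsilon\Big[\mu'\partial-K\partial^3+\frac{\eta\partial+\tau\eta}{\gamma}+\beta+\frac{\chi_1}{b\chi}\Big]\phi,\tag{11}$$

with $\phi=0$ and $\partial\phi=e^{\gamma\mu}$ at $\eta=0$.

Most of the perturbation can be transformed away. Let $0>\xi_1>\xi_2>\dots$ be the zeros of the Airy function, and put $\phi=(1+\epsilon S)\tilde\phi$ with

$$S=\frac K2\,\eta L+\Big(\frac K4-\frac1{3\gamma}\Big)\eta^2-\frac{\tau}{3\gamma}\,\eta\partial-\frac{\xi_1}{2\gamma}\,\eta .\tag{12}$$

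This adds $[L,S]-\partial_\tau S$ to the bracket in (11). We use $\partial^3=\partial L+\eta\partial+1$ and

$$[L,\eta]=2\partial,\quad[L,\eta^2]=4\eta\partial+2,\quad[L,\eta\partial]=2L+3\eta,\quad[L,\eta L]=2\partial L.\tag{13}$$

The terms in $\partial L$, $\eta\partial$ and $\tau\eta$ cancel, and the bracket becomes

$$\Big(\mu'-\frac{\xi_1}{\gamma}\Big)\partial-\frac{2\tau}{3\gamma}L+c_0+\frac1{3\gamma},$$

where

$$c_0=\beta-\frac1\gamma-\frac K2+\frac{\chi_1}{b\chi}.\tag{14}$$

The transformation preserves the zero at $\eta=0$. Since $L\tilde\phi=O(\epsilon)$ there, it multiplies the slope by $1-\epsilon\tau/3\gamma$. Now write $\tilde\phi=[1+\epsilon(c_0+1/3\gamma)\tau]f$ and change the time variable to $\tilde\tau=\tau-\epsilon\tau^2/3\gamma$. The problem reduces to

$$\partial_{\tilde\tau}f=Lf+\epsilon\Big(\mu'-\frac{\xi_1}\gamma\Big)\partial f,\qquad f|_{\eta=0}=0,\qquad e^{\gamma\mu}=(1+\epsilon c_0\tau)\,\partial f|_{\eta=0}.\tag{15}$$

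To this order $\tilde\tau=3\gamma\sigma^{1/3}(\rho_s^{1/3}-\rho_1^{1/3})$, a form that does not require $\rho_s$ to stay close to $\rho_1$.

The eigenfunctions of $L$ are

$$u_n(\eta)=\frac{{\rm Ai}(\xi_n+\eta)}{{\rm Ai}'(\xi_n)},\qquad Lu_n=\xi_nu_n,\qquad u_n'(0)=1.\tag{16}$$

They are orthonormal on $\eta>0$. We write $g_n=\xi_1-\xi_n$ for the gaps.

Because $\tilde\tau$ grows without bound, the mode $u_1$ eventually dominates for any target with a steep initial profile. In particular it dominates for the proton. With $f\propto u_1e^{\xi_1\tilde\tau}$, (15) gives $\gamma\mu'=\xi_1+\epsilon c_0$ at $\tau=0$, and the drift term is then consistently of order $\epsilon^2$. Since $\rho_1$ was arbitrary,

$$\dot\mu_P(\rho_s)=v\Big[\xi_1\sigma^{1/3}\rho_s^{-2/3}+\frac{c_0}{\rho_s}+O(\rho_s^{-4/3})\Big].\tag{17}$$

Let $F(\rho)$ be the rapidity at which the proton has $\rho_s=\rho$. By (7), $F'(\rho)=b\rho/[v+\dot\mu_P(\rho)]$, so

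$$F(\rho)=\frac bv\Big[\frac{\rho^2}2-\frac34\xi_1\sigma^{1/3}\rho^{4/3}-c_0\rho+c_1\rho^{2/3}+O(\rho^{1/3})\Big].\tag{18}$$

The first three terms, including the value (14) of $c_0$, agree with Eqs. (18) and (19) of [6]. We take the fourth from that paper. Inverting its expansion, with its Eq. (20), gives

$$c_1=\xi_1^2\Big[\frac{\sigma^{2/3}}2-\sigma^{-1/3}\Big(\frac1{72\gamma^2}+\frac K{4\gamma}-\frac{3K^2}8+\frac{\chi''''}{40\chi''}\Big)\Big].\tag{19}$$

Next consider a solution $N_P+\delta N$ close to that of the proton. For $z\gg1$, the function $e^{\gamma z}\delta N$ obeys (8) with $\mu=\mu_P$. Near the boundary $\delta N=-\delta\rho_s\,U'(z)$, so (5) gives

$$e^{\gamma z}\delta N\simeq a\gamma\,\delta\rho_s\,(z+\beta-1/\gamma).$$

This is the problem just solved, with $\beta$ replaced by $\beta-1/\gamma$ and with a slope proportional to $\delta\rho_s$. For the mode $u_n$, (15) then gives $\delta\rho_s\propto(1-\epsilon\tau/\gamma)e^{-g_n\tilde\tau}$, that is,

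$$\delta\rho_s\propto\rho_s^{-1}\exp\big[-3\gamma\sigma^{1/3}g_n\,\rho_s^{1/3}\big].\tag{20}$$

The neglected terms in $d\ln\delta\rho_s/d\rho_s$ are $O(\rho_s^{-4/3})$. They are integrable and affect only the normalization.

For $n=1$, (20) gives $\delta\rho_s\propto1/\rho_s$. This is the behavior of the exact solution $\delta N=\partial_YN_P$ of the linearized equation, as it must be. A translation in $Y$ therefore removes this mode to all orders. The next mode has $3\gamma\sigma^{1/3}g_2\simeq6.6$. Hence for each nucleus there is a constant $\Delta_A$ such that

$$\rho_s^A(Y)=\rho_s^P(Y+\Delta_A)+O\big(\rho_s^{-1}e^{-3\gamma\sigma^{1/3}g_2\,\rho_s^{1/3}}\big).\tag{21}$$

## 5 The transition region

To find $\Delta_A$ we take $\rho_0$ large and choose $\rho_1=\rho_0$, $t_1=0$. At fixed $t$, the running of the coupling, the kernel $\chi_1$ and the MV logarithm in (4) all give corrections of order $1/\rho_0\sim\epsilon^3$. The solution of (15) must therefore join the fixed coupling solution of Sec. 3 as $\tau\to0$.

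Write $f={\cal A}\,(f_0+\epsilon f_1)$. The matching requires $f_0\propto\eta\,\tau^{-3/2}e^{-\eta^2/4\tau}$ at small $\tau$. This identifies $f_0$ as the derivative of the absorptive Green function of $L$ with respect to its source point, taken at the boundary:

$$f_0=\sum_nu_n(\eta)e^{\xi_n\tau},\qquad W(\tau)\equiv\partial f_0|_{\eta=0}=e^{\xi_1\tau}\Theta(\tau),\qquad\Theta(\tau)=\sum_{n\ge1}e^{-g_n\tau}.\tag{22}$$

The same sum occurs in the distribution of the area under a Brownian excursion [14]. At small $\tau$ the potential $-\eta$ is a correction of relative order $\tau^{3/2}$, and

$$f_0\simeq\frac{\eta\,e^{-\eta^2/4\tau}}{2\sqrt\pi\,\tau^{3/2}},\qquad W=\Theta_0(\tau)\,[1+O(\tau^{3/2})],\qquad\Theta_0\equiv\frac1{2\sqrt\pi\,\tau^{3/2}}.$$

At lowest order $e^{\gamma\mu}={\cal A}W$, while (6) requires $e^{\gamma\mu}\simeq e^{\gamma k}t^{-3/2}$. Thus

$${\cal A}=2\sqrt\pi\,e^{\gamma k}(\epsilon^2D)^{3/2}=e^{\gamma k}\,\frac{\chi\sqrt{2\pi\chi''}}{\rho_0}.\tag{23}$$

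At first order the drift coefficient in (15) is $(\ln\Theta)'/\gamma$. The slope $W_1=\partial f_1|_{\eta=0}$ is then

$$W_1(\tau)=\frac1\gamma\,{\rm f.p.}\!\int_0^\tau ds\,(\ln\Theta)'(s)\,M(\tau-s,s),\qquad M(\tau_1,\tau_2)=\int_0^\infty d\eta\,f_0(\eta,\tau_1)\,\partial f_0(\eta,\tau_2).\tag{24}$$

The symbol f.p. means that the integral is cut off at $s_0$, and terms proportional to $s_0^{-1/2}$ or $s_0^{-1/2}\ln s_0$ are dropped as $s_0\to0$. No other divergence occurs. To see this, integrate $M$ by parts and use $\partial^2f_0=0$ at the boundary and $\int f_0(\eta,s)\,d\eta\simeq(\pi s)^{-1/2}$. One finds $M(\tau-s,s)=-W(\tau)/\sqrt{\pi s}+O(\sqrt s)$.

We must check that this prescription is the one required by matching. Any other would add a multiple of $f_0$ to $f_1$. The more singular homogeneous solutions $\partial_\tau^jf_0$ are excluded, because they would be large at $t\sim1$. Adding $f_0$ would put a constant of order $\epsilon$ into (6), whereas corrections at fixed $t$ start at $\epsilon^3$. So the correct $W_1/W$ has no constant term at small $\tau$.

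At small $\tau$ the Gaussian form of $f_0$ gives

$$M(\tau-s,s)\simeq\frac{2s-\tau}{2\pi\tau^2\sqrt{s(\tau-s)}},\qquad(\ln\Theta)'=-\frac3{2s}-\xi_1+O(\sqrt s).$$

The constant $\xi_1$ drops out of (24) because $M$ is antisymmetric. Also ${\rm f.p.}\int_0^\tau s^{-3/2}(\tau-s)^{-1/2}ds=0$. Therefore

$$\frac{W_1}{W}=-\frac{3\sqrt\pi}{\gamma\sqrt\tau}+O(\tau).\tag{25}$$

There is no constant term, so (24) is the right solution. Moreover, (25) contributes $\epsilon W_1/\gamma W=-(3/\gamma^2)\sqrt{\pi/Dt}$ to $\mu$. This is exactly the last term of (6), which we had not used.

For large $\tau$ we need the matrix elements of $\partial$. Inserting $Lu_n=\xi_nu_n$ and integrating by parts,

$$(\xi_j-\xi_n)\int_0^\infty u_nu_j'\,d\eta=u_n'(0)u_j'(0)-\delta_{nj}=1-\delta_{nj},\tag{26}$$

and the diagonal elements vanish. Hence

$$e^{-\xi_1\tau}M(\tau-s,s)=\sum_{n\ne j}\frac{e^{-g_n(\tau-s)-g_js}}{g_n-g_j}.$$

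The factor $(\ln\Theta)'\sim e^{-g_2s}$ keeps $s$ finite in (24). As $\tau\to\infty$ only $n=1$ survives, and the sum tends to $-J(s)$, with $J=\sum_{j\ge2}e^{-g_js}/g_j$.

We have $J'=1-\Theta$. From the small-$s$ form of $M$ we also have $J=(\pi s)^{-1/2}+O(\sqrt s)$, so an integration by parts leaves no finite boundary term. Thus

$$\lim_{\tau\to\infty}\frac{W_1}{W}=-\frac1\gamma\,{\rm f.p.}\!\int_0^\infty(\Theta-1)\ln\Theta\;ds .\tag{27}$$

Finally, define $m=\mu-\int_0^t\dot\mu_P(\rho_s)\,dt$. This is the displacement of the nuclear front beyond what the proton's velocity would produce. By (17), $\gamma\int_0^t\dot\mu_P\,dt=\xi_1\tilde\tau+\epsilon c_0\tau+O(\epsilon^2)$. Subtracting this from the last equation of (15) gives, for $t\gg1$,

$$\gamma m=\ln{\cal A}+\ln\Theta(\tilde\tau)+\epsilon\,\frac{W_1}{W}+O(\epsilon^2).\tag{28}$$

The constant $c_0$ has canceled, and with it all dependence on $\chi_1$. Two-loop running would add to $\chi_1$ a term proportional to $\ln\rho$. That term is constant across the transition region to our accuracy, so it cancels in the same way.

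## 6 A-dependence at large rapidity

Follow the quantity $\Delta(t)=F(\rho_s^A)-Y$. It starts at $F(\rho_0)$ and, by (21), tends to $\Delta_A$. From (7) and the expression for $F'$ we have the exact relation

$$\frac{d\Delta}{dt}=F'(\rho_s)(v+\dot\mu)-b\rho_s=F'(\rho_s)\,\dot m .\tag{29}$$

By (20), $\dot m$ is exponentially small once $\tilde\tau\gg1$. The integral of (29) is therefore confined to the fixed coupling and transition regions, however large the final rapidity. In those regions $F'(\rho_s)=F'(\rho_0)[1+\epsilon\tau/\gamma+O(\epsilon^2)]$, so

$$\Delta_A=F(\rho_0)+F'(\rho_0)\Big[m(\infty)+\frac\epsilon\gamma\int\tau\,dm+O(\epsilon^2)\Big].$$

Eq. (28) gives $\int\tau\,dm=-\gamma^{-1}\int_0^\infty\ln\Theta\,d\tau$ at lowest order. This combines with (27) into a single integral of $\Theta\ln\Theta$. Using (23), we arrive at our main result:

$$\boxed{\;\Delta_A=F(\rho_*),\qquad\rho_*=\rho_0+k+\frac1\gamma\ln\frac{\chi\sqrt{2\pi\chi''}}{\rho_0}-\frac{C}{\gamma^2(\sigma\rho_0)^{1/3}}+O(\rho_0^{-2/3}).\;}\tag{30}$$

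Here $C={\rm f.p.}\int_0^\infty\Theta\ln\Theta\,d\tau$ is a pure number that depends only on the zeros of the Airy function. The finite part of $\int_0^\infty\Theta_0\ln\Theta_0\,d\tau$ vanishes, so $C$ can be written as the convergent integral

$$C=\int_0^\infty\big(\Theta\ln\Theta-\Theta_0\ln\Theta_0\big)\,d\tau .\tag{31}$$

The nucleus thus evolves like a proton started at $Q_*^2=\Lambda^2e^{\rho_*}$. In the MV model $Q_*^2\propto A^{1/3}(\ln A)^{1-1/\gamma}$, with $1-1/\gamma\simeq-0.59$. The factor $\rho_0^{-1/\gamma}$ has a simple origin. The fixed coupling delay $-(3/2\gamma)\ln t$ accumulates until the diffusion width reaches $\ell$, at $t\sim\rho_0^{2/3}$, and it is never recovered.

Inserting (18) into (30),

$$\begin{aligned}\frac vb\,\Delta_A={}&\frac{\rho_0^2}2+\frac34|\xi_1|\sigma^{1/3}\rho_0^{4/3}-\frac1\gamma\,\rho_0\ln\rho_0+\Big[k-c_0+\frac1\gamma\ln\big(\chi\sqrt{2\pi\chi''}\big)\Big]\rho_0\\&+\Big[c_1-\frac C{\gamma^2\sigma^{1/3}}\Big]\rho_0^{2/3}+O(\rho_0^{1/3}).\end{aligned}\tag{32}$$

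For $Y\gg\Delta_A$, Eqs. (21) and (17) give

$$\ln\frac{Q_s^2(A)}{Q_s^2(P)}=\frac{v\Delta_A}{b\rho_s}\Big[1+\xi_1\sigma^{1/3}\rho_s^{-2/3}+\frac{c_0}{\rho_s}+O(\rho_s^{-4/3})+O(\Delta_A/Y)\Big].\tag{33}$$

Keeping only the first term of (32) and of (33) gives Mueller's formula (1). The second term of (32), about $3.5\,\rho_0^{4/3}$, is what one would get by starting the asymptotic curve of [3,4] at $\rho_s=\rho_0$. The remaining terms cannot be obtained in that way. The nonperturbative structure of the proton enters $\Delta_A$ only at order $\rho_0^0$.

Integrating (29) from $t$ to infinity gives the boundary at finite rapidity:

$$Y+\Delta_A=F(\rho_s)-\frac{b\rho_0}{\chi}\,\ln\Theta\Big(3\gamma\sigma^{1/3}\big(\rho_s^{1/3}-\rho_0^{1/3}\big)\Big).\tag{34}$$

This determines $\rho_s$ with an error $O(t^{-1/2}+\rho_0^{-1/3})$, uniformly for all $t\gg1$. When the argument of $\Theta$ is small, (34) reduces to (6), including the logarithm and the constant $k$. When the argument is large, it reduces to (21). Continuing the $n=2$ term of $\Theta$ by means of (20) also fixes the remainder in (21) for large $A$:

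$$\rho_s^A(Y)-\rho_s^P(Y+\Delta_A)\simeq\frac{\rho_0}{\gamma\rho_s}\exp\big[-3\gamma\sigma^{1/3}g_2\,(\rho_s^{1/3}-\rho_0^{1/3})\big].\tag{35}$$

## 7 Slowly falling initial conditions

The derivation above holds for any initial profile steeper than $e^{-\gamma z}$, each with its own $k$. At fixed coupling a flatter profile gives a permanently faster front, and the same steepness condition is usually imposed at running coupling [4,6]. We now show that a weaker one suffices.

Take $N(\rho,0)\simeq e^{-p_0(\rho-\rho_0)}$ for $\rho>\rho_0$, with $0<p_0<\gamma$. It is enough to work to leading order in $\ln N$, using the method of characteristics [15]. Put $p=-\partial_\rho\ln N$ and $\omega=\partial_Y\ln N$. In the dilute region (2) becomes $b\omega\rho=\chi(p)$.

Along a characteristic, $\omega$ is constant and $d\rho/dY=\chi'(p)/b\rho$. It follows that $dY=\chi(p)\,dp/b\omega^2$ and $d\ln N=[\chi(p)-p\chi'(p)]\,dp/b\omega$. Define $G(p)=\int_{p_0}^p\chi(q)\,dq$ and $h(p)=p\chi(p)-2G(p)$. Then

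$$\rho=\frac{\chi(p)}{b\omega},\qquad Y=\frac{G(p)}{b\omega^2},\qquad\ln N=p_0\rho_0-\frac{h(p)}{b\omega}.\tag{36}$$

A characteristic reaches the saturation boundary when $h(p)=b\omega p_0\rho_0$. Since $h'=p\chi'(p)-\chi(p)$, the function $h$ decreases to a minimum at $p=\gamma$ and then increases. This minimum is positive precisely when $p_0>p_*$, where

$$2\int_{p_*}^{\gamma}\chi(q)\,dq=\gamma\chi(\gamma),\qquad p_*\simeq0.30 .\tag{37}$$

Suppose $p_*<p_0<\gamma$. Characteristics with $b\omega<h(\gamma)/p_0\rho_0$ never reach the boundary. The last one that does arrives with $p=\gamma$, where the front has slowed to the critical velocity. From then on Sec. 4 applies. Evaluating $b\rho^2/2v-Y$ at that point gives

$$\Delta_A\simeq\frac{b\,p_0^2\,\rho_0^2}{2h(\gamma)} .\tag{38}$$

The $A$-dependence still disappears as $Y^{-1/2}$, but with a larger coefficient. Eq. (38) joins the first term of (32) as $p_0\to\gamma$ and diverges as $p_0\to p_*$.

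Now suppose $p_0<p_*$. Then $h$ has a zero $p_f$ between $p_0$ and $\gamma$. Characteristics of arbitrarily small $\omega$ reach the boundary, with $p\to p_f$, so the initial tail drives the front at all rapidities. That tail is proportional to $e^{p_0\rho_0}$, and its slope at the front is $p_f$. For two nuclei with the same $p_0$,

$$\lim_{Y\to\infty}\frac{Q_s^2(A)}{Q_s^2(A')}=\left[\frac{Q_0^2(A)}{Q_0^2(A')}\right]^{p_0/p_f},\tag{39}$$

and a power of $A$ survives at all energies. The MV model has $p_0=1$, well inside the range where (21) and (30) hold.
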